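\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sub}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Non-Pisot substitutions and measurable factor maps]{Non-Pisot substitutions, the Besicovitch space and rigidity of measurable factor maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the subshift of a primitive substitution is uniformly discrete in the Besicovitch space whenever its Perron eigenvalue is neither a Pisot nor a Salem number. This yields a counterpart, for all such substitutions, of the rigidity theorem of Host and Parreau for constant length. Two of these subshifts are measurably isomorphic if and only if their canonical almost one-to-one factors are topologically conjugate, and the measure-theoretic centralizer of each is a finite extension of the group of shifts. The results apply in particular to self-similar interval exchange transformations with such an eigenvalue.
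\end{abstract}

\maketitle

\section{Introduction}

A strictly ergodic subshift has two groups of symmetries: the homeomorphisms and the measure-preserving automorphisms which commute with the shift. For primitive substitutions, the first group is well understood. It is a finite extension of the group of shifts \cite{CK,DDMP}, and topological conjugacy is even decidable \cite{DL}. The second group, the \emph{centralizer}, can be much larger. For an infinite subshift with discrete spectrum, such as the Fibonacci subshift, it is uncountable.

In 1989, Host and Parreau \cite{HP} showed that for substitutions of constant length, discrete spectrum is the only source of this discrepancy. Any other such system is measurably isomorphic to the subshift of a so-called reduced substitution. Measurable factor maps between reduced substitutions of the same length are continuous, and there are only finitely many of them up to shifts. See \cite{LM} for bijective substitutions and \cite{Cab} for a multidimensional version. The question of how far this rigidity extends is raised at the end of \cite{DDMP}.

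The constant length theory relies on an odometer factor, which synchronizes the hierarchical structures of different points. General substitution subshifts are often weakly mixing, so that no such factor is available. To the best of our knowledge, results in this regime have been confined to special families. Chacon's transformation has trivial centralizer \cite{dJ}, and certain classes of interval exchanges are known to be mildly mixing \cite{Rob} or non-rigid \cite{FH}. In this article we settle the problem for all primitive substitutions whose Perron eigenvalue $\lambda$ satisfies
\begin{equation}\label{eq:H}\tag{H}
 \lambda\text{ has a Galois conjugate }\lambda'\neq\lambda\text{ with }|\lambda'|>1 .
\end{equation}
In other words, $\lambda>1$ is neither a Pisot nor a Salem number. An example is $a\mapsto abbb$, $b\mapsto a$, where $\lambda=(1+\sqrt{13})/2$. We make no assumption on the irreducibility or the determinant of the substitution matrix.

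Our starting point is an idea of Fuhrmann and Gr\"oger \cite{FG}, who studied a substitution subshift through the metric geometry of its image in the Besicovitch space. For $x,y\in A^\Z$, put
\[
 \Delta_n(x,y)=\frac{\#\{-n\leq i\leq n: x_i\neq y_i\}}{2n+1}
 \qquad\text{and}\qquad
 D(x,y)=\limsup_{n\to\infty}\Delta_n(x,y).
\]
The \emph{Besicovitch space} is obtained by identifying points at $D$-distance zero. It is shown in \cite{FG} that a constant length substitution with a coincidence has a power which contracts the one-sided version of $D$. The image of the subshift is then the attractor of an iterated function system, whose dimension can be bounded from above by covering and from below by strong separation. This approach has been developed further for systems with discrete spectrum in \cite{BGG,GK}. Under \eqref{eq:H}, the geometry turns out to be the opposite one.

\begin{thm}\label{thm:gap}
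Let $\sub$ be a primitive substitution satisfying \eqref{eq:H}, with subshift $X_\sub$. There are $\delta,\gamma,C_1>0$ and an integer $\Lambda\geq2$ such that for all $x,y\in X_\sub$ and $n\geq1$
\[
 \Delta_{\Lambda n}(x,y)\leq\delta\quad\Longrightarrow\quad\Delta_n(x,y)\leq C_1n^{-\gamma}.
\]
In particular, any $x,y\in X_\sub$ satisfy either $D(x,y)=0$ or $D(x,y)\geq\delta$.
\end{thm}

The proof is completed in Section~\ref{sec:gap}. To state its consequences, write $x\sim y$ if $D(x,y)=0$. We equip $\widehat X_\sub=X_\sub/{\sim}$ with the quotient of the product topology and denote the projection by $\pi$. The system $(\widehat X_\sub,\sigma)$ takes over the role of the reduced substitution. The domain of a factor map may be any linearly recurrent subshift, a class which includes all primitive substitution subshifts (see Section~\ref{sec:notation}).

\begin{thm}\label{thm:rigidity}
Let $\sub$ be a primitive substitution satisfying \eqref{eq:H} and let $Y$ be a linearly recurrent subshift.
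\begin{enumerate}[(i)]
\item The relation $\sim$ is closed, the fibres of $\pi$ have bounded cardinality, and almost every point of $X_\sub$ is alone in its fibre.
\item For every measurable factor map $F\colon Y\to X_\sub$, the map $\pi\circ F$ agrees almost everywhere with a continuous map. Thus $F$ is continuous on a set of full measure. If $D$ separates the points of $X_\sub$, then $F$ agrees almost everywhere with a sliding block code.
\item Up to null sets and composition with powers of the shift, there are only finitely many measurable factor maps $Y\to X_\sub$.
\end{enumerate}
\end{thm}

This gives the following classification, which is proved together with Theorem~\ref{thm:rigidity} in Section~\ref{sec:factor}. Recall that a measure-preserving system is \emph{rigid} if some sequence of its positive powers converges weakly to the identity.

\begin{cor}\label{cor:main}
Let $\sub$ and $\tau$ be primitive substitutions satisfying \eqref{eq:H}.
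\begin{enumerate}[(i)]
\item $(X_\sub,\sigma)$ and $(X_\tau,\sigma)$ are measurably isomorphic if and only if $(\widehat X_\sub,\sigma)$ and $(\widehat X_\tau,\sigma)$ are topologically conjugate.
\item Every measurable factor map from $X_\sub$ to itself is invertible, and the shifts have finite index in the centralizer.
\item $(X_\sub,\sigma)$ is not rigid.
\end{enumerate}
\end{cor}

An interval exchange which is periodic under Rauzy--Veech induction, with a primitive period matrix, is coded by a substitution with that matrix. Hence, under \eqref{eq:H}, it is not rigid and its centralizer is virtually cyclic. By contrast, almost every interval exchange is rigid \cite{Vee}. Our results do not cover Salem eigenvalues, or Pisot eigenvalues in the absence of discrete spectrum.

Let us indicate how the proof of Theorem~\ref{thm:gap} proceeds. The offsets between the supertiles of two points are generated by a system of affine maps. In Section~\ref{sec:dimension}, we play a separation estimate for these offsets against a covering estimate, and conclude that a misalignment at a large scale remains visible at a bounded scale. This leaves only finitely many relative positions for points which are close in the mean. On these, the substitution acts as a contraction, as it does in \cite{FG}. The separation estimate is a form of Garsia's lemma \cite{Gar}. The covering estimate is in the spirit of the Erd\H{o}s--Kahane argument, which was brought to substitution systems by Bufetov and Solomyak \cite{BS}. Overlaps are taken from Solomyak \cite{Sol}.

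\section{Basic notation and definitions}\label{sec:notation}

Let $A$ be a finite alphabet and let $\sigma$ be the left shift on $A^\Z$. A substitution $\sub\colon A\to A^+$ is \emph{primitive} if its matrix, which counts the letters in the words $\sub(a)$, has a strictly positive power. The subshift $X=X_\sub$ consists of the sequences all of whose finite subwords occur in some $\sub^k(a)$. We call these subwords \emph{legal}. The subshift is minimal, it has a unique invariant probability measure $\mu$, and each of its points is a shift of a point in $\sub(X)$, see \cite{Que}.

A subshift $Y$ is \emph{linearly recurrent} with constant $K\in\N$ if, for every $n$, each of its words of length $n$ occurs in each of its words of length $Kn$. Such a subshift is minimal and uniquely ergodic, and primitive substitution subshifts are linearly recurrent \cite{DHS,Dur}. A \emph{measurable factor map} $F\colon Y\to X$ is a measurable map with $F\circ\sigma=\sigma\circ F$ almost everywhere. By unique ergodicity, it is measure-preserving.

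From now on, $\sub$ is primitive and satisfies \eqref{eq:H}. Let $d\geq2$ be the degree of $\lambda$, and let $z\mapsto z'$ be the embedding of $\Q(\lambda)$ into $\CC$ which sends $\lambda$ to $\lambda'$. By the Perron--Frobenius theorem,
\[
 \beta=\log|\lambda'|/\log\lambda\in(0,1).
\]
The letters $c$ and $C$ denote positive constants which may change from line to line. Until the end of Section~\ref{sec:gap}, they depend only on $\sub$.

Choose \emph{tile lengths} $\ell(a)\in\Z[\lambda]$, $\ell(a)\geq1$, such that $\ell(\sub(a))=\lambda\ell(a)$, where $\ell$ is extended additively to words. Put $L=\max_a\ell(a)$. Letter frequencies converge uniformly at a polynomial rate \cite{Ada}. Hence there are $C_0>0$ and $\alpha\in(0,1)$ with
\begin{equation}\label{eq:discrepancy}
 |\ell(u)-\ell(v)|\leq C_0n^\alpha\qquad\text{for all legal words }u,v\text{ of length }n.
\end{equation}

A \emph{tile} is an interval $[p,p+\ell(a))$ labelled by $a$, and $p$ is its \emph{vertex}. Let $\Omega$ be the set of tilings of $\R$ whose labels spell a point of $X$. We write $S-s$ for the translate of $S\in\Omega$ by $-s$. The \emph{inflation} $\Phi\colon\Omega\to\Omega$ stretches a tiling by $\lambda$ and subdivides it according to $\sub$. It is onto, and $\Phi(S-s)=\Phi(S)-\lambda s$.

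Given $S\in\Omega$, we fix tilings $S_k$ with $S_0=S$ and $\Phi(S_{k+1})=S_k$. The vertices of $S_k$, multiplied by $\lambda^k$, are the \emph{$k$-vertices} of $S$. For $S-s$ we use their translates. Every $(k+1)$-vertex is a $k$-vertex. Finally, $|E|$ is the Lebesgue measure of $E\subseteq\R$, and $\frac12J$ is the interval with the same centre as the interval $J$ and half its length.

\section{Iterated function systems and flat pairs}\label{sec:flat}

We first attach a self-affine function to each tiling. Functions of this kind are well known, see \cite{DKT,Buf}.

Consider the complete metric space of families $(g_a)_{a\in A}$ of continuous functions $g_a\colon[0,\ell(a)]\to\CC$ with $g_a(0)=0$ and $g_a(\ell(a))=\ell(a)'$. For $\sub(a)=b_1\cdots b_r$, the right-hand side of
\[
 g_a\Big(\frac{\ell(b_1\cdots b_{i-1})+u}{\lambda}\Big)=\frac{\ell(b_1\cdots b_{i-1})'+g_{b_i}(u)}{\lambda'}
 \qquad(1\leq i\leq r,\ 0\leq u\leq\ell(b_i))
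\]
defines a contraction of this space, since $|\lambda'|>1$. Let $(g_a)$ be its fixed point. The graphs of the $g_a$ thus form the attractor of a graph-directed iterated function system.

For $S\in\Omega$, let $h_S\colon\R\to\CC$ be the continuous function with $h_S(0)=0$ and $h_S(p+u)-h_S(p)=g_a(u)$ on each tile $[p,p+\ell(a))$ of $S$ with label $a$. Then
\begin{equation}\label{eq:scaling}
 h_{S-s}(t)=h_S(t+s)-h_S(s)\qquad\text{and}\qquad h_{\Phi(S)}(\lambda t)=\lambda'h_S(t).
\end{equation}
Since $\Phi$ is onto, \eqref{eq:scaling} allows us to \emph{rescale} by any integer power of $\lambda$. For instance, rescaling to $|t-u|\in[1,\lambda)$ gives
\begin{equation}\label{eq:holder}
 |h_S(t)-h_S(u)|\leq C|t-u|^\beta\qquad(t,u\in\R).
\end{equation}
Moreover, if $p\leq\tilde p$ are $k$-vertices of $S$ and $w$ is the word which $S_k$ spells between $\lambda^{-k}p$ and $\lambda^{-k}\tilde p$, then
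\begin{equation}\label{eq:vertices}
 \tilde p-p=\lambda^k\ell(w)\qquad\text{and}\qquad h_S(\tilde p)-h_S(p)=(\lambda')^k\ell(w)'.
\end{equation}

We call a pair $(S,T)$ of tilings \emph{flat} on an interval $J$ if $h_S-h_T$ is constant on $J$. For fixed $J$, this is an equivalence relation which depends only on the tiles meeting $J$. Tilings with the same tiles on $J$ are flat on $J$.

\begin{lem}\label{lem:separation}
There is $\kappa\in(0,1)$ such that $(S,S-v)$ is not flat on $J$ whenever $S\in\Omega$ and $0<|v|<\kappa|J|$.
\end{lem}
\begin{proof}
After rescaling, $|v|\in[1,\lambda)$ and $|J|>1/\kappa$. The number $h_S(t+v)-h_S(t)$ is determined by the tiles of $S-t$ which meet $[-\lambda,\lambda]$. These spell a word of bounded length. If $\kappa$ is small, all legal words of that length occur within $J$, by minimality. Flatness on $J$ therefore implies that $h_S(t+v)-h_S(t)$ is constant on $\R$. The constant vanishes by \eqref{eq:holder}, as $\beta<1$, so that $h_S$ is bounded. But the increment of $h_S$ along an occurrence of $\sub^k(a)$ is $(\lambda')^k\ell(a)'$, which is unbounded in $k$.
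\end{proof}

In particular, $X$ has no periodic points. The next two statements say that flat pairs have only finitely many relative positions, and that an almost flat pair is close to a flat one.

\begin{lem}\label{lem:finite}
For every $R>0$ there is a finite set $Z_R\subseteq\R$ with the following property. If $(S,T)$ is flat on an interval of length at least $1/2$ containing $t$, and $p,q\in[t-R,t+R]$ are vertices of $S$ and $T$, respectively, then $q-p\in Z_R$.
\end{lem}
\begin{proof}
Translate so that $p=0$, and write $T=T^*+q$. Then $T^*$ has a vertex at $0$, and $|q|\leq2R$. The pair is flat on one of the finitely many intervals $I=[i/4,(i+1)/4]\subseteq[-R-1,R+1]$ with $i\in\Z$. There are finitely many possibilities for the tiles of $S$ and $T^*$ meeting $[-3R-1,3R+1]$. Fix these tiles and $I$. If $q_1\neq q_2$ are both possible, then $(T^*+q_1,T^*+q_2)$ is flat on $I$. Lemma~\ref{lem:separation} gives $|q_1-q_2|\geq\kappa/4$, which leaves finitely many values.
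\end{proof}

\begin{lem}\label{lem:oscillation}
For every $\eta>0$ there is $\omega>0$ such that the following holds for all $S,T\in\Omega$ and all bounded intervals $J$. If $\diam\big((h_S-h_T)(J)\big)<\omega|J|^\beta$, then $(S,T-s)$ is flat on $\frac12J$ for some $s$ with $|s|\leq\eta|J|/2$.
\end{lem}
\begin{proof}
Otherwise there are counterexamples $S^n,T^n,J^n$ with $\omega=1/n$. After rescaling and translating, $J^n$ has endpoints $0$ and $r_n\in[1,\lambda)$. Pass to a subsequence along which $r_n\to r$ and the tilings $S^n$ and $T^n$ agree on $[-1,\lambda+1]$ with $S-u_n$ and $T-v_n$, for fixed $S,T\in\Omega$ and $u_n,v_n\to0$. By continuity, $(S,T)$ is flat on $[0,r]$. Hence $(S^n,T^n-(u_n-v_n))$ is flat on $\frac12J^n$ for large $n$, a contradiction.
\end{proof}

\section{Dimensional estimates and persistence of misalignment}\label{sec:dimension}

Comparing two sequences index by index amounts to comparing their tilings up to a slowly varying translation. Throughout this section, we therefore fix $S,T\in\Omega$ and a function $\varphi\colon\R\to\R$ with
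\begin{equation}\label{eq:drift}
 |\varphi(t)-\varphi(u)|\leq C_0(1+|t-u|^\alpha)\qquad(t,u\in\R).
\end{equation}
We also fix an interval $J_*=[-2^{m_*-1},2^{m_*-1})$ with $m_*\in\N$. No constant below depends on $S$, $T$, $\varphi$ or $m_*$.

\subsection{Calm and active cells}

The half-open intervals obtained from $J_*$ by repeated bisection, including $J_*$ itself, are called \emph{cells}. A cell of length $2^m$ has \emph{level} $m$. Set $\eta=\kappa/20$ and $\varphi_J=\varphi(\min J)$. We call a cell $J$ \emph{calm} if there is $s_J\in\R$ such that
\[
 |s_J-\varphi_J|\leq\eta|J|\qquad\text{and}\qquad (S,T-s_J)\text{ is flat on }\tfrac12J .
\]
By Lemma~\ref{lem:separation}, $s_J$ is unique. All other cells are called \emph{active}.

Let $\eps=(1-\alpha)/2$. Choose $m_1\in\N$ such that $C_0(1+2^{\alpha m})\leq\eta2^{(1-\eps)m}/4$ for all $m\geq m_1$. If $J$ has level $m\geq m_1$, then
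\begin{equation}\label{eq:frozen}
 \diam\varphi(J)\leq\eta|I|/4\qquad\text{for every cell }I\subseteq J\text{ of level at least }(1-\eps)m .
\end{equation}

\begin{lem}\label{lem:inherit}
If a cell $J$ of level at least $m_1$ and one of its halves $I$ are both calm, then $s_I=s_J$.
\end{lem}
\begin{proof}
The pair $(T-s_I,T-s_J)$ is flat on $\frac12I\cap\frac12J$, which has length $|J|/8$. By \eqref{eq:frozen}, we have $|s_I-s_J|\leq2\eta|J|<\kappa|J|/8$. Now apply Lemma~\ref{lem:separation}.
\end{proof}

For a cell $J$ of level $m$, let $\PP_J$ be normalized Lebesgue measure on $J$. For $t\in J$ and $l\geq0$, let $J_l(t)$ be the cell of level $m-l$ containing $t$. We call $l$ an \emph{active index} of $t$ if $J_l(t)$ is active. The number of active indices in $[i,j)$ is denoted by $N_t(i,j)$, or by $N(i,j)$ when regarded as a random variable on $J$.

\subsection{Separation and covering of offsets}

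In this subsection, $J$ is a cell of level $m\geq2m_1$. We put $H=h_S-h_{T-\varphi_J}$. Lemma~\ref{lem:oscillation} and \eqref{eq:frozen} show that
\begin{equation}\label{eq:active}
 \diam H(I)\geq\omega|I|^\beta\qquad\text{for every active }I\subseteq J\text{ of level at least }(1-\eps)m .
\end{equation}
For any cell $I\subseteq J$ of level at least $(1-\eps)m$, define $k=k(I)$ by $\lambda^k\leq|I|<\lambda^{k+1}$. Let $p(I)$ and $q(I)$ be the largest $k$-vertices of $S$ and of $T-\varphi_J$ which do not exceed $\min I$. The \emph{offset} of $I$ is
\[
 \theta(I)=q(I)-p(I),\qquad\text{so that }|\theta(I)|\leq L|I| .
\]

We first show that distinct offsets are well separated, and that an offset carries little mass after many active steps.

\begin{lem}\label{lem:mass}
There is $\rho\in(0,1)$ such that the following holds for $1\leq i\leq\eps m$ and all cells $I,\tilde I\subseteq J$ of level $m-i$.
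\begin{enumerate}[(i)]
\item If $\theta(I)\neq\theta(\tilde I)$, then $|\theta(I)-\theta(\tilde I)|\geq c\,2^{-(d-1)i}|I|$.
\item If $\theta(I)=\theta(\tilde I)$, then $\diam H(I\cup\tilde I)\leq C|I|^\beta$.
\item For all $\theta_0\in\R$ and $n\geq0$, we have $\PP_J\big(\theta(J_i(t))=\theta_0,\ N_t(0,i)\geq n\big)\leq C\rho^n$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume $\min I\leq\min\tilde I$ and let $k=k(I)$. By \eqref{eq:vertices}, there are words $u,v$ of length at most $C2^i$ with $p(\tilde I)-p(I)=\lambda^k\ell(u)$ and $q(\tilde I)-q(I)=\lambda^k\ell(v)$. Thus $\theta(\tilde I)-\theta(I)=\lambda^kz$, where $z=\ell(v)-\ell(u)$ is an algebraic integer all of whose conjugates have modulus at most $C2^i$. If $z\neq0$, its norm has modulus at least one, which gives (i). If $z=0$, then $z'=0$, and \eqref{eq:vertices} yields
\[
 h_S(p(I))-h_{T-\varphi_J}(q(I))=h_S(p(\tilde I))-h_{T-\varphi_J}(q(\tilde I)).
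\]
Together with \eqref{eq:holder}, this gives (ii).

For (iii), let $E=\{t\in J:\theta(J_i(t))=\theta_0\}$. By (ii), there is $z_0\in\CC$ with $|H-z_0|\leq C2^{\beta(m-i)}$ on $E$. Let $r\in\N$ be a large constant, and let $I\subseteq J$ now be an active cell of level at least $m-i+r$. By \eqref{eq:active}, it contains a point at which $|H-z_0|\geq\omega|I|^\beta/3$. On the cell of length $2^{-r}|I|$ containing this point, $H$ varies by at most $C2^{-\beta r}|I|^\beta$. Since also $2^{\beta(m-i)}\leq2^{-\beta r}|I|^\beta$, this cell is disjoint from $E$ if $r$ is large enough.

Let $l_1$ be the first active index of $t$, and let $l_{j+1}$ be the first one which is at least $l_j+r$. If $N_t(0,i)\geq n$, then $l_j\leq i-r$ for all $j\leq\lfloor n/r\rfloor-1$. Given $J_{l_j}(t)$, the point $t$ lies in the subcell just constructed with probability $2^{-r}$, and this event is decided by the index $l_j+r$. The probability in (iii) is hence at most $(1-2^{-r})^{\lfloor n/r\rfloor-1}$.
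\end{proof}

In the other direction, only few offsets can be followed by a long and mostly calm stretch.

\begin{lem}\label{lem:cover}
Suppose $i\geq1$, $di\leq\eps m$ and $n\geq0$. Then $\theta(J_i(t))$ takes at most $C(Ci)^n$ values on the set $\{t\in J:N_t(i,di)\leq n\}$.
\end{lem}
\begin{proof}
There are at most $(di+1)^n$ possibilities for the set of active indices in $[i,di)$. Fix one of them, and abbreviate $\theta_l=\theta(J_l(t))$ and $k_l=k(J_l(t))$. Note that $k_l$ does not depend on $t$.

For each $l$, we have $\theta_{l+1}-\theta_l=\lambda^{k_{l+1}}(\ell(v)-\ell(u))$ with words $u,v$ of bounded length. So this difference takes at most $C$ values.

Next, suppose $J_l(t)$ is calm for all $l_1\leq l\leq l_2$. By Lemma~\ref{lem:inherit}, these cells have the same translation $s$, and $|s-\varphi_J|\leq2\eta|J_l(t)|$ by \eqref{eq:frozen}. The point $q(J_l(t))+\varphi_J-s$ is a $k_l$-vertex of $T-s$. Rescaling by $\lambda^{-k_l}$ and applying Lemma~\ref{lem:finite}, we find
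\[
 \theta_l+\varphi_J-s\in\lambda^{k_l}Z_R\qquad(l_1\leq l\leq l_2)
\]
for a constant $R$. Hence $\theta_{l_2}-\theta_{l_1}$ lies in $\lambda^{k_{l_2}}Z_R-\lambda^{k_{l_1}}Z_R$, and takes at most $C$ values, however long the calm run is.

The passage from the index $i$ to the index $di-1$ consists of at most $n+1$ calm runs and at most $2n$ further steps. Therefore $\theta_i-\theta_{di-1}$ takes at most $C^{n+1}$ values. Since $|\theta_{di-1}|\leq2L2^{m-di}$, the possible values of $\theta_i$ are covered by $C^{n+1}$ intervals of length $4L2^{m-di}$. By Lemma~\ref{lem:mass}(i), each of these contains at most $C$ offsets.
\end{proof}

Combining the two lemmas, we obtain for $di\leq\eps m$ and all $n,n'\geq0$ that
\begin{equation}\label{eq:persist}
 \PP_J\big(N(0,i)\geq n,\ N(i,di)\leq n'\big)\leq C(Ci)^{n'}\rho^n .
\end{equation}

\subsection{Persistence}

According to \eqref{eq:persist}, active indices are followed by further ones, but a logarithmic factor may be lost at each step. The next two lemmas compensate for this loss.

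\begin{lem}\label{lem:seed}
There is $p_0>0$ with the following property. For each $n\in\N$ there is $w\geq m_1$ such that $\PP_J(N(0,w)\geq n)\geq p_0$ for every active cell $J$ of level at least $w/\eps$.
\end{lem}
\begin{proof}
Let $G\in\N$ bound the number of values in Lemma~\ref{lem:cover} in the case of no active indices. The set $H(J)$ is connected and has diameter at least $\omega|J|^\beta$. It hence contains $G+1$ points at mutual distance at least $\omega|J|^\beta/(3G)$. By \eqref{eq:holder}, there are a constant $p_0>0$ and cells $I_0,\dots,I_G\subseteq J$ of length $p_0|J|$ whose images under $H$ are at mutual distance at least $\omega|J|^\beta/(6G)$. By Lemma~\ref{lem:mass}(ii), there is a constant $i_0\geq m_1$ such that for $i_0\leq i\leq\eps m$, points from different cells $I_g$ have different offsets $\theta(J_i(t))$.

Put $w=i_0d^{(G+1)n}$. Suppose each $I_g$ contains a point $t_g$ with $N_{t_g}(0,w)<n$. Among the $(G+1)n$ disjoint windows $[i,di)$ with $i=i_0d^l$ and $0\leq l<(G+1)n$, there is then one which contains no active index of any $t_g$. The $G+1$ offsets $\theta(J_i(t_g))$ are distinct, which contradicts the choice of $G$. Thus $N(0,w)\geq n$ on the whole of some $I_g$.
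\end{proof}

\begin{lem}\label{lem:growth}
There are $\gamma_0,w_0>0$ such that $\PP_J(N(0,w)\geq w^{\gamma_0})\geq p_0/2$ for all integers $w\geq w_0$ and all active cells $J$ of level at least $w/\eps$.
\end{lem}
\begin{proof}
Let $\mathsf P(w,M)$ be the statement that $\PP_J(N(0,w)\geq M)\geq p_0/2$ for all active cells $J$ of level at least $w/\eps$. Clearly, $\mathsf P(w,1)$ holds.

Choose $R\in\N$ such that $R$ independent trials with success probability $p_0/2$ have fewer than two successes with probability at most $p_0/4$. Then choose $n$ with $RC\rho^n\leq p_0/4$, where $C$ is the constant in \eqref{eq:persist}. Let $w_*$ be the number which Lemma~\ref{lem:seed} provides for this $n$. It suffices to show that for $w\geq w_*$
\[
 \mathsf P(w,M)\quad\Longrightarrow\quad\mathsf P\big((d+1)^Rw,2M\big),
\]
since the lemma then follows by iteration and monotonicity in $w$.

Let $J$ be active of level at least $(d+1)^Rw/\eps$, and put $i_l=(d+1)^lw$. By Lemma~\ref{lem:seed} and \eqref{eq:persist} with $n'=0$, each of the windows $[i_l,di_l)$, $0\leq l<R$, contains an active index on an event of probability at least $p_0-RC\rho^n\geq3p_0/4$.

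Call the $l$-th window successful if it has no active index, or if at least $M$ of the $w$ indices starting from its first active index are active. This is decided before the index $i_{l+1}$. All cells involved have level at least $w/\eps$. So, by $\mathsf P(w,M)$, the window is successful with conditional probability at least $p_0/2$ given $J_{i_l}(t)$. By the choice of $R$, with probability at least $3p_0/4-p_0/4$ all windows contain an active index and two of them are successful. In this case $N(0,i_R)\geq2M$.
\end{proof}

We can now prove the main result of this section.

\begin{prop}\label{prop:persistence}
There is an integer $m_2\geq m_1$ such that for every active cell $J$ of level at least $m_1$, the active cells in $J$ with level in $[m_1,m_2]$ cover a set of measure at least $p_0|J|/4$.
\end{prop}
\begin{proof}
Fix $b>1$ with $b^{2d}\leq2$ and $d(b-1)<\eps$. We refer to the set of integers in $(b^{j-1},b^j]$ as \emph{block} $j$ and denote its cardinality by $v_j$. For large $j$,
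\begin{equation}\label{eq:blocks}
 dv_j\leq\eps b^{j-1}\qquad\text{and}\qquad v_{j-1}+\dots+v_{j-2d}\geq(d-1)v_j .
\end{equation}
Let $j_0$ be a large constant and $m_2=\lceil b^{j_0}\rceil$. We only consider blocks $j\geq j_0/2$, and we take $j_0$ so large that their levels exceed $2m_1$. If $J$ has level at most $m_2$, there is nothing to prove. So assume that its level lies in a block $j_*\geq j_0$. For $t\in J$, let $n_j(t)$ be the number of active cells $I$ with $t\in I\subseteq J$ and level in block $j$. We record two facts for $j\leq j_*$.

First, apply \eqref{eq:persist} to the cells in $J$ of the highest level which occurs in block $j$, with $i$ reaching to the end of that block. This is allowed by \eqref{eq:blocks}. Since $\log(Ci)\leq Cj$, there is $c_1\in(0,1)$ such that for all $n\geq1$
\begin{equation}\label{eq:chain}
 \PP_J\big(n_j\geq n\text{ and }n_{j-u}<c_1n/j\text{ for }u=1,\dots,2d\big)\leq C\rho^{n/2}.
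\end{equation}

Second, put $\gamma_1=(\gamma_0\log b)/2$ and call block $j$ \emph{rich} if $n_j\geq e^{\gamma_1j}$. Let $I\subseteq J$ be an active cell with level in block $j$. By the \emph{trial} at $I$ we mean the event of Lemma~\ref{lem:growth} for $I$ and $w=v_{j-1}$. It has $\PP_I$-probability at least $p_0/2$ and is decided by the end of block $j-1$. If it occurs, then block $j$ or block $j-1$ is rich, because $v_{j-1}^{\gamma_0}/2\geq e^{\gamma_1j}$ for large $j$.

For $j_0\leq j\leq j_*$, put $r=\lfloor\sqrt j\rfloor$. We may assume $2dr+1\leq j/2$. Let $E_j$ be the event that block $j$ is rich but none of the blocks $j-1,\dots,j-2dr-1$ is. We claim that
\begin{equation}\label{eq:summable}
 \PP_J(E_j)\leq Ce^{-c\sqrt j}.
\end{equation}
Consider the thresholds $M_l=e^{\gamma_1j}(c_1/j)^l$ for $0\leq l\leq r$. They all exceed $e^{\gamma_1j/2}$ if $j_0$ is large. By \eqref{eq:chain}, the following holds outside an event of probability at most $Cj\rho^{\exp(\gamma_1j/2)/2}$: whenever $j-2dr\leq j'\leq j$, $l<r$ and $n_{j'}\geq M_l$, one of the $2d$ blocks below block $j'$ has count at least $M_{l+1}$. If block $j$ is rich, it follows that at least $r$ of the counts $n_{j-1},\dots,n_{j-2dr}$ are positive.

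Now scan the cells containing $t$ downwards through the blocks $j-1,\dots,j-2dr$. On meeting an active cell, say in block $j'$, perform the trial at this cell and resume scanning at the top of block $j'-2$. If $r$ of the counts are positive, at least $r/2$ trials are performed. On $E_j$ they all fail. The probability that $\lceil r/2\rceil$ trials are performed and fail is at most $(1-p_0/2)^{r/2}$. This proves \eqref{eq:summable}.

Choose $j_0$ so large that the right-hand sides of \eqref{eq:summable} for $j\geq j_0$ add up to at most $p_0/4$. With probability at least $p_0/4$, the trial at $J$ succeeds and no $E_j$ occurs. We then pass from one rich block to the next until we reach a rich block with index in $[j_0/2,j_0)$. So $t$ lies in an active cell with level in $[m_1,m_2]$.
\end{proof}

\section{Discreteness in the Besicovitch space}\label{sec:gap}

\subsection{Overlaps and contraction}

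An \emph{overlap} is a pair of intersecting tiles, considered up to a common translation. Its \emph{support} is their intersection. It is a \emph{coincidence} if the two labelled tiles are equal. Inflating an overlap with labels $a,b$ a total of $k$ times gives two patches spelling $\sub^k(a)$ and $\sub^k(b)$. The overlaps between their tiles are the \emph{descendants} of depth $k$, and their supports partition the inflated support. If the $i$-th tile of the first patch and the $j$-th tile of the second form a coincidence, we call $j-i$ its \emph{lag}.

Let $\mathcal O$ be the set of overlaps between tiles of some $S,T\in\Omega$ whose support lies in an interval of length at least one on which $(S,T)$ is flat. This set is closed under taking descendants, and it is finite by Lemma~\ref{lem:finite}. For $o\in\mathcal O$ and $g\in\Z$, let $U_k(o,g)$ be the part of the $k$-fold inflated support which is not covered by coincidences of depth $k$ and lag $g$.

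\begin{lem}\label{lem:contraction}
There are $c_2,\gamma,k_0>0$ such that for all $o\in\mathcal O$, $g\in\Z$ and $k\geq k_0$
\[
 |U_k(o,g)|\leq c_2\lambda^k\quad\Longrightarrow\quad|U_k(o,g)|\leq C\lambda^{(1-\gamma)k}.
\]
\end{lem}
\begin{proof}
As $\mathcal O$ is finite, we may fix $o$. If some descendant of $o$ has no coincidence among its own descendants, the hypothesis fails for small $c_2$ and large $k$. Otherwise, by finiteness, there is $r$ such that every descendant of $o$ produces a coincidence after $r$ inflations. Every $r$ inflations then contract the proportion of the support not covered by coincidences by a fixed factor. At depth $k$, this proportion is thus at most $C\lambda^{-\gamma k}$ for some $\gamma>0$.

It remains to control the lags. Let $P$ be a particular coincidence of depth $j$, preceded by the word $u$ in the first patch and by $v$ in the second. All its descendants of total depth $k\geq j$ have the lag
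\[
 g_P(k)=|\sub^{k-j}(v)|-|\sub^{k-j}(u)|,
\]
where $|\cdot|$ is the number of letters. Write the characteristic polynomial of the substitution matrix as $z^e\chi(z)$ with $\chi(0)\neq0$. Let $V$ be the finite-dimensional space of real two-sided sequences satisfying the linear recurrence given by $\chi$. By the Cayley--Hamilton theorem, there is $\tilde g_P\in V$ with $\tilde g_P(k)=g_P(k)$ for $k\geq j+e$. Choose finitely many coincidences $P_1,\dots,P_s$ such that every $\tilde g_P$ is an affine combination of $\tilde g_{P_1},\dots,\tilde g_{P_s}$.

Each $P_i$ occupies a fixed positive proportion of the support. For small $c_2$ and large $k_0$, the hypothesis therefore forces $\tilde g_{P_i}(k)=g$ for all $i$. Hence $\tilde g_P(k)=g$ for all $P$. So $U_k(o,g)$ misses the descendants of all coincidences of depth $k-e$, and the first paragraph gives the claim.
\end{proof}

\subsection{The gap}

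\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By enlarging $C_1$, we may assume that $n$ is large. Put $\Lambda=\lceil32L\rceil$ and let $m_*$ be minimal with $2^{m_*-3}\geq L(n+1)$. Then $n\leq2^{m_*}\leq\Lambda n$. Suppose $\Delta_{\Lambda n}(x,y)\leq\delta$, where $\delta$ will be chosen small.

Let $S$ and $T$ be the tilings which spell $x$ and $y$, with vertices $p_i$ and $q_i$ ($i\in\Z$), where $p_0=q_0=0$. Define
\[
 \varphi(t)=q_i-p_i\qquad\text{for }t\in[p_i,p_{i+1}).
\]
By \eqref{eq:discrepancy}, this function satisfies \eqref{eq:drift}, so that Section~\ref{sec:dimension} applies.

Call $t\in J_*\cap[p_i,p_{i+1})$ \emph{matched} if $x_j=y_j$ for all $j$ with $|j-i|\leq2^{m_2}+1$. The unmatched points have measure at most $C\delta|J_*|$. If $t$ is matched, then $\varphi$ is constant on $[t-2^{m_2},t+2^{m_2}]$, and $S$ and $T-\varphi(t)$ have the same tiles there. Hence every cell $I\ni t$ of level at most $m_2$ is calm with $s_I=\varphi(t)$.

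In particular, active cells of level at most $m_2$ consist of unmatched points. Apply Proposition~\ref{prop:persistence} to the maximal active cells of level at least $m_1$. It shows that their union has measure at most $C\delta|J_*|$. Let $B$ be the union of these cells and the unmatched points, so that $|B|\leq C\delta|J_*|$. For small $\delta$, the cell $J_*$ is thus calm. Put $s=s_{J_*}$.

If $t\in J_*\setminus B$, then all cells containing $t$ with level in $[m_1,m_*]$ are calm. Lemma~\ref{lem:inherit} gives $\varphi(t)=s$. Consequently,
\begin{equation}\label{eq:common}
 t\text{ lies in a common tile of }S\text{ and }T-s\text{ which has the same index in both.}
\end{equation}

Let $k$ be maximal with $L\lambda^k\leq2^{m_*-3}$. Consider the overlaps of $S_k$ and $T_k-\lambda^{-k}s$ whose $k$-fold inflated supports meet $Q=[-2^{m_*-3},2^{m_*-3}]$. There are at most $C$ of them. They belong to $\mathcal O$, because $(S,T-s)$ is flat on $\frac12J_*$. For each such overlap $o$, equality of the indices in $S$ and $T$ corresponds to one particular lag $g$. By \eqref{eq:common},
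\[
 |U_k(o,g)|\leq|B|\leq C\delta\lambda^k\leq c_2\lambda^k
\]
if $\delta$ is small. Lemma~\ref{lem:contraction} now shows that \eqref{eq:common} holds on $Q$ outside a set of measure at most $Cn^{1-\gamma}$.

If $|i|\leq n$ and $x_i\neq y_i$, then the tile $[p_i,p_{i+1})$ lies in $Q$, has length at least one, and contains no point satisfying \eqref{eq:common}. Hence there are at most $Cn^{1-\gamma}$ such indices. The last assertion of the theorem follows by letting $n\to\infty$.
\end{proof}

By the ergodic theorem, $D(x,\sigma^jx)=\mu\{z\in X:z_0\neq z_j\}$ for almost every $x$. For $j\neq0$, this is the measure of a non-empty open set and is hence positive. Theorem~\ref{thm:gap} therefore gives
\begin{equation}\label{eq:nonrigid}
 \mu\{z\in X:z_0\neq z_j\}\geq\delta\qquad(j\neq0).
\end{equation}

\section{Continuity and finiteness of factor maps}\label{sec:factor}

We keep the constants $\delta,\gamma,C_1,\Lambda$ of Theorem~\ref{thm:gap}. The first lemma upgrades closeness in the mean to closeness in every window of a fixed size.

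\begin{lem}\label{lem:uniform}
Let $z\in A^\Z$ and let $n_0\in\N$ satisfy $C_1n_0^{-\gamma}\leq\delta/8$. Suppose that for all $i\in\Z$ and $n\geq n_0$ there is $x'\in X$ with $\Delta_n(\sigma^iz,x')\leq\delta/(8\Lambda)$. Then every $x\in X$ with $D(x,z)<\delta/2$ satisfies
\begin{equation}\label{eq:windows}
 \Delta_{n_0}(\sigma^ix,\sigma^iz)\leq\delta/4\qquad\text{for all }i\in\Z .
\end{equation}
\end{lem}
\begin{proof}
As $D$ is shift-invariant, it suffices to treat $i=0$. Suppose $n\geq n_0$ and $\Delta_{\Lambda n}(x,z)\leq\delta/2$. Choose $x'\in X$ with $\Delta_{\Lambda n}(z,x')\leq\delta/(8\Lambda)$. Then $\Delta_{\Lambda n}(x,x')\leq\delta$, and Theorem~\ref{thm:gap} yields
\[
 \Delta_n(x,z)\leq\Delta_n(x,x')+\Lambda\,\Delta_{\Lambda n}(x',z)\leq\delta/4 .
\]
Start with $n=\Lambda^jn_0$ for a large $j$ and descend to $n_0$.
\end{proof}

Conversely, \eqref{eq:windows} implies $D(x,z)\leq\delta/4$. The second lemma contains the pigeonhole argument behind the finiteness statements. Arguments of this type are familiar from the study of centralizers in finite rank and linear complexity, see for example \cite{Kin,CK}.

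\begin{lem}\label{lem:pigeonhole}
Let $X$ and $Y$ be linearly recurrent with constant $K$, let $\nu$ be the invariant measure of $Y$, and let $l\in\N$.
\begin{enumerate}[(i)]
\item If $\psi\colon Y\to\{0,1\}$ depends only on the coordinates in $[-l,l]$, then for every $y\in Y$
\[
 l\int\psi\,d\nu\leq\sum_{-2Kl\leq i<Kl}\psi(\sigma^iy).
\]
\item Every list of $8K^2+1$ points of $X$ has two entries $x,\tilde x$ such that, for some $0\leq j<l/2$, we have $\tilde x_i=x_{i+j}$ whenever $-2Kl\leq i<2Kl-j$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For $y'\in Y$, the sum $\sum_{0\leq i<l}\psi(\sigma^iy')$ is determined by a word of length $3l$. This word occurs in $y_{[-2Kl,Kl)}$, so the sum is bounded by the right-hand side. Integrate over $y'$.

(ii) The restrictions of the points to $[-2Kl,2Kl)$ all occur in one legal word of length $4K^2l$. Two of them start less than $l/2$ apart.
\end{proof}

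\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Let $K$ be a common constant of linear recurrence for $X$ and $Y$, and let $\nu$ be the invariant measure of $Y$.

(i) Lemma~\ref{lem:uniform} applies to all $z\in X$ with one and the same $n_0$. Together with Theorem~\ref{thm:gap}, it shows that $x\sim z$ is equivalent to the closed condition \eqref{eq:windows}. In particular, $\widehat X_\sub$ is compact and metrizable.

Suppose a fibre contains $8K^2+1$ distinct points, and apply Lemma~\ref{lem:pigeonhole}(ii) to them with $l$ large. Then $j\neq0$, since the points are distinct on $[-2Kl,2Kl)$. As $x\sim\tilde x$, there are only $o(l)$ indices $i\in[-2Kl,Kl)$ with $x_i\neq x_{i+j}$. Lemma~\ref{lem:pigeonhole}(i), applied to $X$, gives $\mu\{z_0\neq z_j\}=o(1)$ as $l\to\infty$. This contradicts \eqref{eq:nonrigid}.

Let $W$ be the closed set of those $x\in X$ for which there is $\tilde x\sim x$ with $\tilde x_0\neq x_0$. Since the fibres are finite, every orbit visits $W$ with density zero. Hence $\mu(W)=0$, and every point outside $\bigcup_i\sigma^iW$ is alone in its fibre.

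(ii) Let $\eta_1=\delta/(16\Lambda K)$. As $y\mapsto F(y)_0$ is measurable, there is a sliding block code $f\colon Y\to A^\Z$, of radius $r$ say, with $\nu\{F(y)_0\neq f(y)_0\}<\eta_1$. Fix $y^*$ for which $F(y^*)$ and $f(y^*)$ disagree on a subset of $\N$ of density less than $\eta_1$. For every $y\in Y$ and $n\geq r$, the word $y_{[-n-r,n+r]}$ occurs in $y^*_{[0,2K(2n+1))}$. So if $n$ is large, independently of $y$, there is $j$ with
\[
 \Delta_n\big(f(y),\sigma^jF(y^*)\big)\leq2K\eta_1=\delta/(8\Lambda).
\]
Hence Lemma~\ref{lem:uniform} applies to all sequences $z=f(y)$ with a common $n_0$. Consider the closed invariant set
\[
 \Gamma=\big\{(y,x)\in Y\times X:\Delta_{n_0}(\sigma^ix,\sigma^if(y))\leq\delta/4\text{ for all }i\in\Z\big\}.
\]
For almost every $y$ we have $D(F(y),f(y))<\eta_1$, and thus $(y,F(y))\in\Gamma$. Since $\nu$ has full support, $\Gamma$ projects onto $Y$. If $(y,x),(\tilde y,\tilde x)\in\Gamma$ and $D(y,\tilde y)=0$, then $D(f(y),f(\tilde y))=0$, so that $D(x,\tilde x)\leq\delta/2$. By Theorem~\ref{thm:gap},
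\begin{equation}\label{eq:descends}
 (y,x),(\tilde y,\tilde x)\in\Gamma\text{ and }D(y,\tilde y)=0\quad\Longrightarrow\quad x\sim\tilde x .
\end{equation}
Taking $y=\tilde y$, we see that the compact set $(\mathrm{id}\times\pi)(\Gamma)$ is the graph of a map $\widehat F\colon Y\to\widehat X_\sub$. This map is continuous, commutes with the shift, and equals $\pi\circ F$ almost everywhere. The remaining assertions follow from (i), because $\pi^{-1}$ is continuous on the set of points with a single preimage.

(iii) Let $F_1,\dots,F_{8K^2+1}$ be measurable factor maps, and let $0<\eta_2<\delta/(10K+2)$. Choose sliding block codes $f_u$ of a common radius $r$ with $\nu\{F_u(y)_0\neq f_u(y)_0\}<\eta_2$. By the ergodic theorem, there are $y\in Y$ and $l\geq2r$ such that, for every $u$, the sequences $F_u(y)$ and $f_u(y)$ differ in at most $5K\eta_2l$ places of $[-2Kl,2Kl]$.

Lemma~\ref{lem:pigeonhole}(ii) provides $u\neq v$ and $0\leq j<l/2$ with $F_v(y)_i=F_u(y)_{i+j}$ for $-2Kl\leq i<Kl$. Let $\psi$ be the indicator function of $\{y':f_v(y')_0\neq f_u(y')_j\}$. Lemma~\ref{lem:pigeonhole}(i) gives $\int\psi\,d\nu\leq10K\eta_2$. Therefore
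\[
 \nu\{y':F_v(y')_0\neq F_u(y')_j\}\leq(10K+2)\eta_2<\delta .
\]
The left-hand side equals $D(F_v(y'),\sigma^jF_u(y'))$ for almost every $y'$. It hence vanishes by Theorem~\ref{thm:gap}, so that $F_v=\sigma^j\circ F_u$ almost everywhere. Thus there are at most $8K^2$ factor maps up to shifts.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) The systems $\widehat X_\sub$ and $\widehat X_\tau$ are minimal and uniquely ergodic, being factors of such systems. By Theorem~\ref{thm:rigidity}(i), they are measurably isomorphic to $X_\sub$ and $X_\tau$. So a conjugacy between them gives a measurable isomorphism of the subshifts. Conversely, let $F\colon X_\tau\to X_\sub$ be a measurable isomorphism. By \eqref{eq:descends}, $\widehat F$ descends to a continuous map $\widehat X_\tau\to\widehat X_\sub$, and likewise for $F^{-1}$. The two maps are inverse to each other almost everywhere, and hence everywhere.

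(ii) Let $F\colon X_\sub\to X_\sub$ be a measurable factor map. By Theorem~\ref{thm:rigidity}(iii), we have $F^u=\sigma^j\circ F^v$ for some $u>v$ and $j\in\Z$. As $F$ preserves $\mu$, this gives $F^{u-v}=\sigma^j$ almost everywhere, so $F$ is invertible. The finiteness of the index is Theorem~\ref{thm:rigidity}(iii) with $Y=X_\sub$.

(iii) This is immediate from \eqref{eq:nonrigid}.
\end{proof}

\end{document}
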